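\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inv}{^{-1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\lVert#1\rVert}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}
\begin{document}

\title{A short proof of deep pockets in Sol lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, elementary proof of Warshall's theorem that
$\Z^2\rtimes_R\Z$, with $R$ hyperbolic, has dead ends of unbounded
depth in its standard generators. We also include brief proofs of his
companion results on the Heisenberg group, euclidean groups and groups
with a regular language of geodesics.
\end{abstract}
\maketitle

\section{Introduction}
Fix a finite generating set of an infinite group $G$, and write
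$\Abs{g}$ for the word length of $g\in G$. The \emph{depth} of $g$ is
the least value of $\Abs{h}$ among all $h\in G$ with
$\Abs{gh}>\Abs{g}$. Such an $h$ exists because balls are finite.
Elements of depth at least $2$ are \emph{dead ends}, and $G$ has
\emph{deep pockets} if depth is an unbounded function on $G$.

Bogopol'ski\u{\i} \cite{B} proved that hyperbolic groups never have
deep pockets. Cleary and Taback \cite{CT} found them in the
lamplighter groups, and Riley and Warshall \cite{RW} showed that their
presence can depend on the generating set. Warshall \cite{W1} then
found them in lattices in Nil and Sol. Our purpose is to simplify the
proof of his theorem on Sol, which takes up more than half of that
paper.

\begin{prop}\label{sold}
For every hyperbolic $R\in GL_2(\Z)$, the group $G_R=\Z^2\rtimes_R\Z$
has deep pockets with respect to $\set{a,b,c}$, where $a,b$ is the
standard basis of $\Z^2$ and $c$ generates the factor $\Z$.
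\end{prop}

The proof in \cite{W1} introduces an auxiliary length function, built
from the shortest expressions of a vector as a sum of terms $\pm R^ia$
and $\pm R^ib$. It locates local maxima of that function, and shows by
a long analysis of Laurent polynomials that the function stays within
a constant of word length. Warshall's later papers \cite{W3,W4} treat
wider classes of soluble groups, but use specially constructed
generating sets, in which a single letter can both change the exponent
of $c$ and write a digit. We know of no earlier proof for
$\set{a,b,c}$ other than the original.

Here we work with word length throughout. The point is that the
geodesics for vectors near $Na$ have only $o(N)$ letters, and this
crude bound already forces them to travel far in both the $c$ and the
$c\inv$ direction. The auxiliary function, the comparison theorem and
the study of shortest expressions are then all unnecessary. Several
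ideas are retained from \cite{W1}: searching near a large multiple of
$a$, obtaining distortion from the Cayley--Hamilton theorem, and
detecting heights by eigencoordinates. Our final iteration is a form
of the pigeonhole argument of \cite[Proposition~6]{W1}, and the
rearrangement of words in Lemma~\ref{turn} comes from \cite{CT}. No
result of these papers is assumed.

So that all the principal results of \cite{W1} have short proofs in one
place, we also prove the other three.

\begin{prop}\label{heisd}
The Heisenberg group $H=\langle a,b\mid[a,b]\text{ is central}\rangle$
has deep pockets with respect to $\set{a,b}$.
\end{prop}

\begin{prop}\label{eucd}
An infinite virtually abelian group, and in particular an infinite
euclidean group, has bounded depth with respect to each finite
generating set.
\end{prop}

\begin{prop}\label{regbound}
Suppose that some regular language of geodesic words, over a given
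finite generating set, represents every element of the infinite group
$G$. Then depth is bounded with respect to that generating set.
\end{prop}

The proof of Proposition~\ref{eucd} replaces the convex geometry of
\cite{W1} by Dickson's lemma, extending Lehnert's argument for abelian
groups \cite{L}. For Propositions~\ref{heisd} and~\ref{regbound} we
claim no new idea: the proofs are condensed from \cite{W1}. The former
is now known for every finite generating set \cite{W2}. The four
sections below are independent.

\section{Proof of Proposition~\ref{sold}}
We write $\Z^2$ additively and take $cuc\inv=Ru$ for $u\in\Z^2$. (The
opposite convention exchanges $c$ with $c\inv$ and gives the same
metric.) Even for $u\in\Z^2$, the symbol $\Abs{u}$ means word length
in $G_R$. Hyperbolicity means that $R$ has no eigenvalue of modulus
$1$. As $\det R=\pm1$, the eigenvalues are then real numbers $\lambda$
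and $\pm\lambda\inv$ with $\abs{\lambda}>1$.

We use two lemmas, which are proved after the proposition.

\begin{lem}\label{sub}
For each $u\in\Z^2$, we have $\Abs{nu}/n\to0$ as $n\to\infty$.
\end{lem}

\begin{lem}\label{turn}
Fix $w\in\Z^2$ and $k\in\Z$. For all sufficiently large $N$,
\[
\Abs{(Na+w)c^k}\le\Abs{Na+w}.
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{sold}]
Suppose that every element has depth at most $r$. Write each element
of length at most $r$ as $vc^k$, with $v\in\Z^2$ and $\abs{k}\le r$.
Let $V$ be the finite set of vectors $v$ that occur, and let $V_m$ be
the set of sums of at most $m$ elements of $V$, repetitions allowed.

A vector $w=ia+jb\in V_m$ has $\abs{i},\abs{j}=O(m)$, so
Lemma~\ref{sub} gives $\Abs{w}\le\Abs{ia}+\Abs{jb}=o(m)$, uniformly on
$V_m$. Fix $m$ such that $\Abs{w}<m$ for all $w\in V_m$. Then fix $N$
such that the inequality of Lemma~\ref{turn} holds for the finitely
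many pairs $(w,k)$ with $w\in V_m$ and $\abs{k}\le r$.

Start at $u_0=Na$. Given $u_n\in Na+V_n$ with $n<m$, the bound on depth
provides $v\in V$ and $\abs{k}\le r$ such that
\[
\Abs{u_n}<\Abs{(u_n+v)c^k}\le\Abs{u_n+v},
\]
where the second inequality holds by the choice of $N$. Put
$u_{n+1}=u_n+v\in Na+V_{n+1}$. Each step raises the length by at least
$1$, and $u_m-u_0\in V_m$, so
\[
m\le\Abs{u_m}-\Abs{u_0}\le\Abs{u_m-u_0}<m.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sub}]
The sequence $\Abs{nu}$ is nonnegative and subadditive, so
$\Abs{nu}/n$ has a finite limit $\nu\ge0$ (Fekete's lemma). The matrix
$R^2$ has determinant $1$ and integer trace
$T=\lambda^2+\lambda^{-2}>2$, so $R^2+R^{-2}=TI$ by the
Cayley--Hamilton theorem. Hence $Tnu=c^2(nu)c^{-4}(nu)c^2$, and
$\Abs{Tnu}\le2\Abs{nu}+8$. Dividing by $n$ and taking limits gives
$T\nu\le2\nu$, so $\nu=0$.
\end{proof}

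\begin{proof}[Proof of Lemma~\ref{turn}]
For each $N$ choose a geodesic word for $u=Na+w$. The \emph{height} at
a point of the word is the exponent sum of $c$ up to that point. Let
$-p\le0$ and $q\ge0$ be the least and greatest heights. Let $x_h$ be
the word formed by the letters $a^{\pm1},b^{\pm1}$ read at height $h$.
Regarding $x_h$ also as a vector, we have
\begin{equation}\label{sum}
u=\sum_{h=-p}^qR^hx_h.
\end{equation}

We first show that $p,q\to\infty$ as $N\to\infty$. Take a nonzero
linear form $f$ on $\R^2$ with $f\circ R=\lambda f$, scaled so that
$\abs{f(a)},\abs{f(b)}\le1$. We have $f(a)\ne0$. Otherwise $a$ would
span the invariant line $\ker f$, forcing $Ra=\pm a$ because
$R\in GL_2(\Z)$. By \eqref{sum}, each letter contributes at most
$\abs{\lambda}^q$ to $\abs{f(u)}$. Therefore
\[
\abs{\lambda}^q\ge\frac{\abs{f(u)}}{\Abs{u}}
\ge\frac{N\abs{f(a)}-\abs{f(w)}}{\Abs{Na}+\Abs{w}}
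\]
for large $N$, and the right side tends to infinity by
Lemma~\ref{sub}. A linear form belonging to the other eigenvalue gives
the same estimate for $\abs{\lambda}^p$.

Thus $-p\le k\le q$ for large $N$. The height along our geodesic starts
and ends at $0$ and visits both $-p$ and $q$, so the geodesic contains
at least $2(p+q)$ letters $c^{\pm1}$. By \eqref{sum}, both of the words
\[
c^{-p}\,x_{-p}\,c\,x_{-p+1}\,c\cdots c\,x_q\,c^{k-q}
\qquad\text{and}\qquad
c^q\,x_q\,c\inv x_{q-1}\,c\inv\cdots c\inv x_{-p}\,c^{k+p}
\]
represent $uc^k$. They have the same letters $a^{\pm1},b^{\pm1}$ as the
geodesic, and they have $2(p+q)-k$ and $2(p+q)+k$ letters $c^{\pm1}$
respectively. So one of them has length at most $\Abs{u}$.
\end{proof}

\section{Proof of Proposition~\ref{heisd}}
\begin{proof}
Put $z=a\inv b\inv ab$. Every element of $H$ has a unique normal form
$z^kb^ja^i$. Right multiplication by $a^{\pm1}$ adds $\pm1$ to $i$.
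Right multiplication by $b^{\pm1}$ adds $\pm1$ to $j$ and $\pm i$ to
$k$.

Suppose a word for $z^k$ has $\alpha$ letters $a^{\pm1}$ and $\beta$
letters $b^{\pm1}$. Along it, $i$ stays in an interval of length
$\alpha/2$. The exponent $k$ is a sum of $\beta/2$ values of $i$ minus
a sum of $\beta/2$ others. Hence
$\abs{k}\le\alpha\beta/4\le(\alpha+\beta)^2/16$, which shows that
$\Abs{z^k}\ge4\sqrt{\abs{k}}$.

Given an integer $r\ge1$, put $n=2r^2+1$ and $g=z^{n^2-r^2}$. Since
$16(n^2-r^2)>(4n-1)^2$, we have $\Abs{g}\ge4n$. We show that
$\Abs{gh}\le4n$ whenever $\Abs{h}\le r$, so that $g$ has depth greater
than $r$.

Write $h=z^kb^ja^i$. The automorphism $a\mapsto b$, $b\mapsto a\inv$
preserves length, fixes $z$ and rotates $(i,j)$ by a quarter turn, so
we may assume $i,j\ge0$. From $\Abs{h}\le r$ we get $i,j\le r$ and
$\abs{k}\le r^2$. Thus $s=r^2-k$ lies between $0$ and $n$, and
\[
gh=z^{n^2-s}b^ja^i=b^{j-n}\,a^{n-s}\,b\,a^s\,b^{n-1}\,a^{i-n}.
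\]
The last word has length $4n-i-j\le4n$.
\end{proof}

\section{Proof of Proposition~\ref{eucd}}
Let $K$ be an abelian normal subgroup of finite index $m$ in $G$, and
let $S=S\inv$ be a finite generating set. Choose a representative
$t_x$ of each coset $x\in G/K$, with $t_K=1$, and put
$C=2\sum_x\Abs{t_x}$. Form the directed graph on $G/K$ with an edge
from $x$ to $xs$ for each $x$ and each $s\in S$, and label this edge by
$t_xst_{xs}\inv\in K$.

For a finite multiset $y$ of edges, let $\#y$ be its size and
$\pi(y)\in K$ the product of its labels. A word $w$ read from $x$ traces
a path to some $x'$, and the multiset $y$ of edges of this path
satisfies $\pi(y)=t_xwt_{x'}\inv$. Call a multiset \emph{balanced} if
in-degree equals out-degree at every vertex. A balanced multiset splits
into simple directed cycles, each with at most $m$ edges. The next
lemma is a variant of the grouping by cosets in \cite[Section~3]{W1}.

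\begin{lem}\label{bal}
If $y$ is balanced, then $\Abs{\pi(y)}\le\#y+C$.
\end{lem}

\begin{proof}
Split $y$ into cycles and choose a base vertex on each. Concatenate the
cycles based at $x$ into one word $w_x$. Then
$\pi(y)=\prod_xt_xw_xt_x\inv$, and the words $w_x$ have $\#y$ letters
in all.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{eucd}]
Suppose the depths of $g_1,g_2,\dots$ tend to infinity. Their lengths
then do so too, since balls are finite. We may assume that all $g_n$
lie in one coset $x$. Let $y_n$ be the multiset of edges traced from
the vertex $K$ by a geodesic word for $g_n$, so that $g_n=\pi(y_n)t_x$
and $\#y_n=\Abs{g_n}$. Every sequence in $\N^d$ has a subsequence that
is nondecreasing in each coordinate (Dickson's lemma; extract one
coordinate at a time). So we may also assume
$y_1\subseteq y_2\subseteq\cdots$.

Fix $n$ and take $n'>n$ with $\#y_{n'}>\#y_n+C$. The two paths have the
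same endpoints, so $y_{n'}-y_n$ is balanced. Taking its cycles one at
a time, we write it as $y+y'$, with both parts balanced and
$C<\#y\le C+m$. Put $g'=\pi(y)g_n$. Then $g_{n'}=\pi(y')g'$, so
Lemma~\ref{bal} gives
\[
\Abs{g'}\ge\Abs{g_{n'}}-\#y'-C=\Abs{g_n}+\#y-C>\Abs{g_n}.
\]
Since $K$ is abelian, $g_n\inv g'=t_x\inv\pi(y)t_x$, which has length
at most $3C+m$ by the same lemma. Every $g_n$ therefore has depth at
most $3C+m$, a contradiction.
\end{proof}

\section{Proof of Proposition~\ref{regbound}}
\begin{proof}
Take a deterministic automaton with $n$ states accepting the language,
and let $\Abs{g}\ge n$. Some state recurs among the last $n+1$ states
visited by an accepted word for $g$. That word therefore factors as
$xyz$, where $y$ is nonempty, $yz$ has at most $n$ letters and $xy^2z$
is accepted. The word $xy^2z$ is a longer geodesic and represents
$g\cdot z\inv yz$, so $g$ has depth at most $2n$. Only finitely many
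elements remain, and each has finite depth.
\end{proof}

\end{document}
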